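\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathpazo,hyperref}

\newcommand{\pd}{\partial}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\vac}{|0\rangle}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CV}{\mathcal V}
\newcommand{\sO}{\mathsf O}
\newcommand{\sK}{\mathsf K}
\newcommand{\sC}{\mathsf C}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\arcs}{[\![t]\!]}
\newcommand{\norm}[1]{{:}#1{:}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
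\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\Neu}{Neu}

\newtheoremstyle{thm}{7pt}{7pt}{\itshape}{}{\bf}{.}{5pt}{\thmnumber{#2 }\thmname{#1}\thmnote{ (#3)}}
\theoremstyle{thm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{subsection}

\title{Abelian Mirror Symmetry for Superconformal Raviolo Vertex Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct the raviolo vertex algebra of local operators, monopoles included, for every three-dimensional $\CN=4$ gauge theory whose gauge group is a torus acting faithfully on the matter. We prove that it is $N=2$ superconformal, that Gale dual theories give a mirror pair, and that its chiral rings are the Higgs and Coulomb branches. The same argument proves the holomorphic-topological form of the duality between SQED and the XYZ model.
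\end{abstract}

\maketitle
\tableofcontents

Three-dimensional mirror symmetry \cite{IS} predicts that certain pairs of $\CN=4$ gauge theories have the same local operators in the infrared. The prediction is non-perturbative: polynomials in the fields of one theory become monopole operators of the other. The basic family of examples is abelian \cite{dBHOOY,KS}. A primitive sublattice $\Lambda\subset\Z^n$ determines a torus $T\subset(\C^\times)^n$ and a gauge theory with $n$ hypermultiplets. Its mirror is the theory attached to the orthogonal, or Gale dual, lattice $\Lambda^\perp$.

Several consequences of this duality are known. The superconformal indices were matched in \cite{KSV,KW}. The Coulomb branch of one theory is the Higgs branch of the other \cite{BFN}. For the topological twists there are comparisons of line operators and of boundary vertex algebras \cite{HR,BCDN}; see also \cite{AFM}.

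The holomorphic-topological ($HT$) twist retains more information. Its local operators categorify the index, contain both branches, and form a shifted Poisson vertex algebra \cite{OY,CDG}, or equivalently a raviolo vertex algebra \cite{GW}. Garner, Raghavendran and Williams \cite{GRW} introduced $N=2$ superconformal raviolo vertex algebras to describe the $\CN=4$ case. They expect that the algebra of a unitary superconformal theory obeys a BPS bound, that its two chiral rings are the Higgs and Coulomb branches, and that mirror theories have isomorphic algebras, with the two supercurrents exchanged. Their examples are free or perturbative. Zeng \cite{Zeng} wrote down complexes of monopole operators for abelian theories and compared dual pairs in low spins, and line operators were studied perturbatively in \cite{DNP}. To our knowledge the expected isomorphism has not been established even for $\C^\times$ with one hypermultiplet.

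In this paper we prove all three expectations for abelian theories. We attach to each $\Lambda$ an $N=2$ superconformal raviolo vertex algebra $\CV(\Lambda)$ which satisfies the BPS bound and whose character is the superconformal index. Our main result, Theorem \ref{thm:mirror}, is an isomorphism
\[
\CV(\Lambda^\perp)\xrightarrow{\ \sim\ }\CV(\Lambda),\qquad \Gamma\mapsto\Gamma,\quad \sigma\mapsto-\sigma,\quad Q^\pm\mapsto Q^\mp ,
\]
which exchanges flavor charge and monopole number. It holds in all spins and cohomological degrees and respects all operator products. Theorem \ref{thm:branches} identifies the Higgs branch of $\CV(\Lambda)$ with the Hamiltonian reduction of $T^*\C^n$ by $T$, and its Coulomb branch with that of Braverman, Finkelberg and Nakajima. The underlying isomorphism exists for a larger family of $\CN=2$ theories (Theorem \ref{thm:duality}), which includes the duality of \cite{AHISS} between SQED and the XYZ model.

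Our definition follows the proposal of \cite{CG,CCG,CDG,Zeng} that bulk operators are self-extensions of the vacuum module of a boundary condition. With Dirichlet boundary conditions, line operators become representations of a loop supergroup at level $1$. With Neumann conditions on the matter, they become sheaves on the loop space of the zero locus of the moment map, equivariant at level $-1$. The proof consists of two functors
\[
\Dir(\Lambda)\xleftarrow{\ \Phi\ }\Neu(\Lambda^\perp)\xrightarrow{\ \Theta\ }\Dir(\Lambda^\perp).
\]
The first tensors with free fermions, and turns out to be an exact equivalence of abelian categories. It uses the $Z$-operator method of Lepowsky and Wilson \cite{LW}; boundary fermions play a similar role in \cite{DGP,CG,BCDN}. The second is a Koszul duality, controlled by Tate's resolution \cite{Tate}. Both are defined for several colliding points, and this is why they respect operator products. We never need to compute the cohomology on either side. Non-abelian gauge groups are not treated here.

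The paper is organized as follows. Section \ref{sec:fact} extracts a raviolo vertex algebra from a family of categories of lines. Section \ref{sec:gauge} applies this to abelian gauge theories and describes the monopole operators. Section \ref{sec:duality} constructs the two functors. Section \ref{sec:N4} specializes to $\CN=4$, where we find the superconformal structure, match it across the duality, and compute the two branches.

\section{Raviolo Vertex Algebras from Factorization}\label{sec:fact}

In this section we explain how endomorphisms of the trivial line acquire operator products. Statements of this kind are familiar from \cite{Tamarkin,OY,CDG,Butson}. We include a proof because we need a version that is functorial and computable.

All vector spaces are graded by an $R$-charge and an $S$-charge in $\frac12\Z$, and by a parity. Only the parity produces signs, and brackets are supercommutators. Differentials are odd, with $(R,S)=(1,0)$.

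\subsection{Factorization systems}

By Section 3.4 of \cite{GW}, a raviolo vertex algebra is the same as a 1-shifted Poisson vertex algebra. This is a supercommutative algebra with a derivation $\pd$ and odd products $a_{(l)}b$, $l\ge0$, of $R$-charge $-1$. These vanish for $l\gg0$ and satisfy $(\pd a)_{(l)}=-l\,a_{(l-1)}$, the Leibniz rule, the Jacobi identity, and
\begin{equation}\label{eq:skew}
b_{(l)}a=(-1)^{|a||b|}\sum_{p\ge0}\frac{(-1)^{l+p}}{p!}\,\pd^p(a_{(l+p)}b).
\end{equation}

For a finite graph $G$ with vertex set $I$, let $k_G$ be the ring $\C[z_i]_{i\in I}$ with $z_{ij}=z_i-z_j$ inverted for each edge $ij$. Graphs and injections carrying edges to edges form a symmetric monoidal category under the join, which connects each vertex of one graph to each vertex of the other. A \emph{factorization system} is a translation-equivariant lax symmetric monoidal functor $G\mapsto\CA(G)$, up to coherent homotopy, where $\CA(G)$ is an associative dg $k_G$-algebra and the following hold.
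\begin{itemize}
\item[(F1)] Adding edges localizes $\CA(G)$. Thus the graphs on $I$ define a quasi-coherent dg algebra $\CA_I$ on $\C^I$. We use the same symbol for its pullbacks to larger products.
\item[(F2)] For $i\in I$, the map $\CA_i\to\CA_I$ is a quasi-isomorphism after derived restriction to the small diagonal $\Delta_I$.
\item[(F3)] $H^\bullet(\CA_i)=\CV[z_i]$, where $\CV$ is the algebra of translation invariants.
\end{itemize}
This is a variant of the notion in \cite{BD}. Write $a(z_i)$ for $a\in\CV$ placed at the $i$th point. By (F2), the map $\CA_i\to\CA_I$ is also a quasi-isomorphism on every infinitesimal neighborhood of $\Delta_I$, and hence
\begin{equation}\label{eq:loc}
\CV\otimes H^\bullet_{\Delta_I}(\CO)\xrightarrow{\ \sim\ }H^\bullet_{\Delta_I}(\CA_I).
\end{equation}

Let $I,J$ be disjoint, and let $Z$ be the locus where a point of $I$ meets a point of $J$. Away from $Z$, the map from the free product $\CA_I*\CA_J$ to $\CA_{I\cup J}$ factors through $\CA_I\otimes\CA_J$. Commutators lie in the kernel of $\CA_I*\CA_J\to\CA_I\otimes\CA_J$. We therefore obtain a natural $\CO$-linear \emph{commutator with supports}
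\[
\mathsf c:\CA_I\otimes\CA_J\longrightarrow R\underline\Gamma_Z(\CA_{I\cup J}).
\]
Let $\Omega^l_{ij}\in H^1_{\Delta_{ij}}(\CO)$ be the class of $z_{ij}^{-l-1}$. Using \eqref{eq:loc} and translation invariance, define $a_{(l)}b\in\CV$ by the finite sum
\begin{equation}\label{eq:ope}
\mathsf c\big(a(z_1),b(z_2)\big)=\sum_{l\ge0}\Omega^l_{12}\,(a_{(l)}b)(z_2).
\end{equation}

\begin{proposition}\label{prop:rva}
These products make $\CV$ a raviolo vertex algebra, functorially in the factorization system.
\end{proposition}

\begin{proof}
The two points give two algebra trivializations of the cohomology on the formal neighborhood of $\Delta_{12}$. They differ by a series $g(z_{12})$ of endomorphisms of $\CV$. Using three points we find $g(z_{12})g(z_{23})=g(z_{13})$. Hence $a(z_1)=(e^{z_{12}\pd}a)(z_2)$ there, for a derivation $\pd$.

The class of $[a(z_1),b(z_2)]$ is killed by a power of $z_{12}$. Its image in $\CV[z_2][\![z_{12}]\!]$ is therefore zero, so $\CV$ is supercommutative. The antisymmetry and the Leibniz rule for commutators hold in the free product, hence for $\mathsf c$. Since $\Omega^l_{21}=(-1)^{l+1}\Omega^l_{12}$, they give \eqref{eq:skew} and the Leibniz rule. Next apply $\mathsf c$ to $\CA_{13}\otimes\CA_2$ modulo $z_{13}^2$, where $a(z_1)=a(z_3)+z_{13}(\pd a)(z_3)$. By naturality, replacing $a$ by $\pd a$ differentiates \eqref{eq:ope} in $z_1$. Thus $(\pd a)_{(l)}=-l\,a_{(l-1)}$.

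We prove the Jacobi identity in a universal example. Represent $a_1,a_2,a_3\in\CV$ by maps from free algebras $\C\langle x_i\rangle$ to $\CA_i$. For a graph $G$ on a subset of $\{1,2,3\}$, let $\CP(G)$ be the homotopy colimit of the algebras $\bigotimes_{i\in C}\C\langle x_i\rangle$ over the complete subgraphs $C$ of $G$. It maps naturally to $\CA(G)$.

We claim that $\CP(G)$ is the ordinary algebra on the $x_i$ with relations $[x_i,x_j]=0$ for the edges. The only case that is not immediate is the path with edges $13$ and $23$. There $\CP(G)$ is freely generated by the $x_i$ and two generators killing $[x_1,x_3]$ and $[x_2,x_3]$, and this is the standard resolution of $\C\langle x_1,x_2\rangle\otimes\C\langle x_3\rangle$. In particular, the natural map from $\CP$ of a join to the tensor product is an equivalence. So $\CP\to\CA$ is compatible with joins.

To an open subset of $\C^3$ attach the graph of pairs for which $z_{ij}$ is invertible, apply $\CP$, and sheafify. We obtain sheaves of ordinary $\C$-algebras $\CP_I$ with maps $\CP_I\to\CA_I$ that commute with $\mathsf c$. In $\CP_{123}$, the class $\mathsf c(\mathsf c(x_1,x_2),x_3)$ is the section $[[x_1,x_2],x_3]$, which is supported on $\Delta_{123}$. The three sections of this kind satisfy the Jacobi identity, and hence so do their images in $H^\bullet_{\Delta_{123}}(\CA_{123})$. By \eqref{eq:ope} and naturality for $\CA_2\to\CA_{12}$, the first image is
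\[
\sum_{l,p}\Omega^l_{12}\Omega^p_{23}\,\big((a_{1(l)}a_2)_{(p)}a_3\big)(z_3),
\]
and the other two are similar. Expanding in the basis $\Omega^l_{13}\Omega^p_{23}$ and using \eqref{eq:loc} gives the Jacobi identity in $\CV$. Every step is natural in $\CA$.
\end{proof}

\subsection{Line operators and currents}\label{sec:lines}

A \emph{system of line categories} is a translation-equivariant lax symmetric monoidal functor $G\mapsto\CC(G)$, where $\CC(G)$ is a $k_G$-linear Grothendieck abelian category and all structure functors are exact. Thus we have unit objects $\one$, external products $\boxtimes$ over distinct points, and functors inserting the vacuum at additional points. We put $\CA(G)=\RHom(\one,\one)$.

Consider a lax transformation given by exact functors $F$ from $\CC(G)$ to complexes in $\CC'(G)$. If $\one\to F(\one)$ is always a quasi-isomorphism, then all structure maps of $F$ are quasi-isomorphisms on unit objects. In that case $F$ induces a morphism $\CA\to\CA'$.

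A \emph{current of degree $p\in\{0,1\}$} assigns to each function $u(t)$ on the punctured formal neighborhood of the marked points a transformation $\zeta_u:\mathrm{id}\to\mathrm{id}[p]$. By this we mean a natural endomorphism if $p=0$, and a natural self-extension if $p=1$. We require that $\zeta_u$ is linear in $u$, translation-equivariant, additive on external products, and compatible with inserting the vacuum at points where $u$ has no pole.

At a single point $t=0$, the value $\zeta_u(\one)$ is then trivialized when $u$ is regular. This defines an operator $\delta_u$ on $\CV=\Ext^\bullet(\one,\one)$. If $p=1$ and $\zeta_u$ comes from twisting by an infinitesimal automorphism, $\delta_u$ is the action of that automorphism on $\Ext$. If $p=0$, it is composition with a null-homotopy of $\zeta_u$ on an injective resolution of $\one$.

\begin{lemma}\label{lem:noether}
Suppose that $\CA$ is a factorization system, and put $a=\zeta_{1/t}(\one)\in\CV$. If $\delta_ub$ is $t$-adically continuous in $u$, then $a_{(l)}b=\pm\delta_{t^l}b$, with a universal sign independent of $l$.
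\end{lemma}

\begin{proof}
Let $\iota$ insert the vacuum at $z_1$ next to an object at $z_2$, and let $U=\{z_1\ne z_2\}$. The class $\mathsf c(a(z_1),b(z_2))$ is the commutator of $a(z_1)$ and $\iota(b)$, with the null-homotopy over $U$ given by the naturality of $a\boxtimes\mathrm{id}$. The same recipe applies to any transformation $\iota\to\iota[p]$ over $U$, equipped with an extension across the diagonal of its value at $\one$. It is additive, and it gives zero if the whole transformation extends.

Take $u=1/(t-z_1)$. The transformation $\zeta_u\circ\iota$ is defined everywhere. Its value at $\one$ is $a(z_1)$, and over $U$ it equals $a\boxtimes\mathrm{id}+\mathrm{id}\boxtimes\zeta_u$. So $-\mathsf c(a(z_1),b(z_2))$ is the class attached to $\mathrm{id}\boxtimes\zeta_u$, with its value at $\one$ extended by zero. Up to sign, this is the image of $\delta_ub$ under the boundary map from $U$ to the diagonal. Finally, near $z_2$ we have $u=-\sum_l z_{12}^{-l-1}(t-z_2)^l$.
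\end{proof}

\section{Abelian Gauge Theories}\label{sec:gauge}

We now introduce the two systems of line categories attached to an abelian gauge theory. We then define its raviolo vertex algebra and describe the operators in each monopole sector.

\subsection{Loop groups and fermions}

Let $k$ be a ring with marked elements $z_i$, $i\in I$, and put $f=f_I=\prod_i(t-z_i)$. Let $\sO$ be the $f$-adic completion of $k[t]$, let $\sK=\sO[1/f]$, and let $\Res$ be the sum of residues. A \emph{field} on a $k$-module is a family of operators $A[u]=\Res A(t)u(t)dt$, linear in $u\in\sK$, such that each vector is killed by $A[f^a\sO]$ for $a\gg0$. At the single point $0$ we write $A_l=A[t^l]$.

Put $D=(\C^\times)^n$. For a subtorus $T$, let $LT$ and $L^+T$ be the group functors $T(\sK)$ and $T(\sO)$ over $k$. Then $LT=L^+T\times L^-T$, where $L^-T$ consists of ratios of monic polynomials dividing powers of $f$. The group $L^-T$ is the affine Grassmannian of $T$, and is a union of finite flat $k$-schemes. A field has \emph{charge} $e\in\Z^n$ if $gA[u]g^{-1}=A[g^eu]$ for all loops $g$.

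Let $\CF$ be the vacuum module of fermions $\chi_i,\chi_i^*$, $1\le i\le n$, with $[\chi_i[u],\chi_j^*[v]]=\delta_{ij}\Res uv\,dt$. Their charges are $\pm\epsilon_i$, where $\epsilon_i$ is the standard basis of $\Z^n$. The operators on $\CF$ implementing a loop $g\in LD$ form a super line $\fd_g$. This is the determinant extension of $LD$, and it is split over $L^+D$. An action of $LT$ \emph{at level $\kappa$} is an associative family of isomorphisms $\fd_g^{\kappa}\otimes M\to M$, compatible with base change. Levels add under tensor product. We write $\Dist_\kappa(L^-T)$ for the distribution algebra twisted by $\fd^\kappa$. We use three standard facts.
\begin{itemize}
\item[(L1)] The supercommutator of $\fd$ is the product of the Contou-Carr\`ere symbols of the $n$ coordinates \cite{BBE}. The symbol is bimultiplicative, and identifies $L^-\C^\times$ with the Cartier dual of $L^+\C^\times$ \cite{CC}; see \cite{CH} for several points.
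\item[(L2)] Let $T_1,T_2$ be tori. Suppose that $L^+T_1$ and $L^-T_2$ act on $E$, the latter at level $\kappa$, and that their commutator is a Cartier duality. Then $E=\Dist_\kappa(L^-T_2)\otimes E^{L^+T_1}$. This is the fundamental theorem of Hopf modules.\footnote{The bases $1,t,t^2,\dots$ of the quotients $k[t]/(g)$ trivialize $\fd$ on $L^-D$, up to a bimultiplicative sign depending on degrees. Correcting by constant loops of order two in $T_1$ removes the sign.}
\item[(L3)] The boson-fermion correspondence gives $\CF=\Dist_1(L^-D)\vac$. So $\CF\cong k[L^+D]$ is a cofree $L^+D$-module. Its counit $\varepsilon:\CF\to k$ is an isomorphism on each line $\fd_g\vac$.
\end{itemize}

\subsection{Dirichlet and Neumann categories}\label{sec:cats}

Fix a primitive sublattice $\Lambda\subset\Z^n$ and a linear subspace $\fe\subset\C^n$. Let $T\subset D$ be the torus with cocharacter lattice $\Lambda$, and $\ft$ its Lie algebra. These data describe an $\CN=2$ theory with gauge group $T$, chiral multiplets $X_i,Y_i$ of charges $-\epsilon_i,\epsilon_i$, neutral chiral multiplets $\phi=(\phi_1,\dots,\phi_n)$ valued in $\fe$, and superpotential $\sum_i\phi_iX_iY_i$. It has $\CN=4$ supersymmetry when $\fe=\ft$. The mirror data are $(\Lambda^\perp,\fe^\perp)$, with torus $T^!$.

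Let $\fn$ be the Lie superalgebra with odd basis $\psi_i^\pm$ of charges $\pm\epsilon_i$, central even part $\fe^*$, and nonzero brackets
\[
[\psi_i^+,\psi_i^-]=\phi_i\in\fe^*.
\]
We use the quantum numbers of \cite{GRW}. The last three fields will appear in Section \ref{sec:ops}.
\[
\begin{array}{c|cccccc}
 &X,Y&\psi^\pm&\phi&\lambda&b&\pd c\\ \hline
R&1/2&1/2&1&0&0&1\\
\text{spin }j&1/4&3/4&1/2&1/2&1&1\\
S&1/2&-1/2&-1&1&0&0
\end{array}
\]

An object of the \emph{Dirichlet category} $\Dir(\Lambda,\fe)$ is a graded $k$-module concentrated in $R+S=0$, with an action of $\fn\otimes\sK$ by fields and a compatible action of $LT$ at level $1$. An object of the \emph{Neumann category} $\Neu(\Lambda,\fe)$ is a graded $k$-module concentrated in $R-S=0$, with commuting even fields $X_i,Y_i$ such that
\begin{equation}\label{eq:mu}
\mu_v(t):=\sum_iv_iX_i(t)Y_i(t)=0\qquad\text{for all }v\in\fe,
\end{equation}
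and a compatible action of $LT$ at level $-1$. We sum $\Ext$ groups over shifts of $S$-charge and parity. The $\Ext$ degree is $R+S$ in the first category and $R-S$ in the second.

The equation $X(t)Y(t)\equiv0\bmod t^a$ defines a union of $a$-dimensional linear subspaces of $\C^{2a}$. Hence its coefficients form a regular sequence. Taking independent linear combinations, we see that \emph{the coefficients of \eqref{eq:mu} form a regular sequence on every space of truncated jets}, as $v$ runs through a basis of $\fe$. In particular these jet schemes are flat over $k$.

We also recall that over the regular ring $k_G$, flatness of a map of flat algebras and acyclicity of a complex of flat modules can be tested on the fibers over residue fields. This follows by induction on height, using the Koszul complex of a regular system of parameters.

\begin{lemma}\label{lem:systems}
The categories $\Dir(\Lambda,\fe)$ and $\Neu(\Lambda,\fe)$ form systems of line categories.
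\end{lemma}

\begin{proof}
Over distinct points $\sK$ is a product, and $\CF$ and $\fd$ factorize. This defines $\boxtimes$. For $I\subset J$, call a map from an object on $I$ to an object on $J$ \emph{admissible} if it commutes with $L^+_JT\times L^-_IT$, and with the modes $A[u]$ for $u\in k[t,1/f_I]$. Vacuum insertion is the universal admissible map, which makes it coherent and compatible with $\boxtimes$. We must show that it exists and is exact.

First induce the fields. In the Dirichlet case we induce along the map of enveloping algebras for $\fn[t,1/f_I]\subset\fn[t,1/f_J]$. A Neumann module is the union of its submodules on which $X,Y$ have poles of order at most $a$. Each of these is a module over the functions on the scheme of solutions of \eqref{eq:mu} in $f_I^{-a}\sO_I$, and we pull it back to the scheme of solutions in $f_I^{-a}\sO_J$. Then, in both cases, we induce along $\Dist_{\pm1}(L^-_IT)\to\Dist_{\pm1}(L^-_JT)$.

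All these algebras are flat over $k$. Over a field, each new point either equals an old point or is disjoint from the old points, so the larger algebra is free over the smaller. Thus each induction is exact.
\end{proof}

In either category, $\Hom(\one,M)$ is the space of vectors fixed by $L^+T$ and killed by the modes $A[u]$ with $u\in\sO$. To define a lax transformation it suffices to give functors that are compatible with $\boxtimes$ and act on admissible maps.

\subsection{Local operators}\label{sec:ops}

For $M\in\Dir(\Lambda,\fe)$ put
\[
C(M)=C^\bullet\big(L^+T,\,C^\bullet(\fn\otimes\sO,M)\big),
\]
using algebraic group cochains and continuous Lie algebra cochains. If $M$ is a complex we totalize by direct sums. The following is a form of Shapiro's lemma, cf. \cite{FT}.

\begin{proposition}\label{prop:shapiro}
The complex $C(M)$ computes $\RHom(\one,M)$, and the algebras $\RHom(\one,\one)$ form a factorization system. For any complex $M^\bullet$ there is a natural map $H^\bullet C(M^\bullet)\to\Ext^\bullet(\one,M^\bullet)$, which is an isomorphism if $M^\bullet$ is bounded below.
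\end{proposition}

\begin{proof}
The functor $C$ is exact and $H^0C=\Hom(\one,-)$, so we must show that injectives have no higher cohomology. Restriction to smooth $(\fn\otimes\sO,L^+T)$-modules has an exact left adjoint, and so preserves injectives. An injective there is a summand of a coinduced module $k[L^+T]\otimes E$, with $E$ an injective smooth $\fn\otimes\sO$-module. For the latter, $C$ reduces to $C^\bullet(\fn\otimes\sO,E)$. This is a union of cochain complexes of the algebras $\fn\otimes\sO/f^a$ with injective coefficients, and the claim follows.

The complex $C(\one)$ consists of flat modules and commutes with base change, which gives (F1) and (F3). Vacuum insertion induces the evident map on $C$, because the two resulting maps of universal $\delta$-functors agree in degree zero. On the small diagonal $\sO_I=\sO_i$, so this map is an isomorphism. This gives (F2).

Finally, choose a K-injective resolution $M^\bullet\to E^\bullet$ with injective terms. The inclusion $\Hom(\one,E^\bullet)\to C(E^\bullet)$ is a quasi-isomorphism, by induction on the top cochain degree of a cocycle. The required map is induced by $C(M^\bullet)\to C(E^\bullet)$.
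\end{proof}

We define $\CV(\Lambda,\fe)$ to be the raviolo vertex algebra given by Proposition \ref{prop:rva}. It has a concrete description. Put $\fh=\ft\ltimes\fn$. Let $B_0$ be the vacuum module of the affine Lie superalgebra of $\fh$ whose level is the standard form on $\ft\subset\C^n$. At one point the unit object is $\bigoplus_{m\in\Lambda}B_m$, where $B_m=t^mB_0$ is a spectral flow of $B_0$. Therefore
\begin{equation}\label{eq:V}
\CV(\Lambda,\fe)=\bigoplus_{m\in\Lambda}H^\bullet\big(\fh\arcs,\ft;B_m\big).
\end{equation}
We write $b$ for the currents of $\ft$. We write $\pd^lX_i$, $\pd^lY_i$, $\pd^l\lambda$, $\pd^{l+1}c$, for $l\ge0$, for the cochains dual to the modes of $\psi_i^+$, $\psi_i^-$, $\phi$, $b$, up to factorials. When $\fe=\ft$ and $m=0$, the associated graded complex for the PBW filtration is the perturbative complex in Section 3.2.1 of \cite{GRW}, with the constant ghost replaced by $T$-invariants.

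The system of categories has several symmetries, which act on $\CV(\Lambda,\fe)$ compatibly with its operator products. Rescaling $t$ and the $z_i$ defines the \emph{spin} $j$; the fields have the spins in the table, and the action on $\fd$ gives $\chi,\chi^*$ spin $\frac12$. Conjugating by constant loops in $D$ defines the \emph{flavor charge} $e\in\Lambda^\perp$. Twisting by characters of $\pi_0(LT)$ defines the \emph{monopole number} $m\in\Lambda$. We call an operator \emph{neutral} if $e=m=0$. Finally, \emph{charge conjugation} $\sC$ inverts loops, fixes $\phi$, and exchanges $\psi^+\leftrightarrow\psi^-$, $X\leftrightarrow Y$ and $\chi\leftrightarrow\chi^*$. The same symmetries act on the Neumann categories.

Put $|m|=\sum_i|m_i|$ and $(x)_\infty=\prod_{l\ge0}(1-xq^l)$.

\begin{proposition}\label{prop:index}
Operators of monopole number $m$ satisfy $j+\frac S2\ge0$ and $j-\frac S2\ge\frac{|m|}2$. Each spin occurs with finite multiplicity, and the operators of spin zero are the constants. The supertrace of $q^jy^{2S}x^ew^m$ is
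\begin{multline*}
(q)_\infty^{\dim\ft}\bigg(\frac{(q^{1/2}y^2)_\infty}{(q^{1/2}y^{-2})_\infty}\bigg)^{\dim\fe}\sum_{m\in\Lambda}w^m\big(q^{1/4}y^{-1}\big)^{|m|}\\
\times\bigg[\prod_{i,\pm}\frac{(q^{3/4+|m_i|/2}y^{-1}x_i^{\pm1})_\infty}{(q^{1/4+|m_i|/2}y\,x_i^{\pm1})_\infty}\bigg]^T,
\end{multline*}
where the bracket keeps the terms $x^e$ with $e\in\Lambda^\perp$.
\end{proposition}

This is the superconformal index of the gauge theory \cite{IY,KW}.

\begin{proof}
The vector $t^m\vac$ has spin $\frac12m\cdot m$, charge $-m$ and parity $|m|$. A PBW basis of $B_m$ is obtained by applying to it the modes $\psi^\pm_{i,l}$ with $l<\pm m_i$ and the negative modes of $\phi$ and $b$. The complex for a given $m$ is finite-dimensional in each spin. Filter it by the total number of generators, cochains included. The leading part of the differential is multiplication by
\[
\sum_i\sum_{0\le l<m_i}\tfrac1{l!}\pd^lX_i\,\psi^+_{i,l}+\sum_i\sum_{0\le l<-m_i}\tfrac1{l!}\pd^lY_i\,\psi^-_{i,l}.
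\]
This is a Koszul differential. Let $v_m$ be the product of these $|m|$ fermions applied to $t^m\vac$. The first page of the spectral sequence consists of the $T$-invariant polynomials in the remaining generators, multiplied by $v_m$.

The \emph{bare monopole} $v_m$ is even, with $e=0$, $j=|m|/4$ and $R=-S=|m|/2$. Each remaining generator has the quantum numbers of a derivative of a field in the table, so it has $j>0$ and $j\ge|S|/2$. This proves the first two assertions. For each $i$, the generators of one sign of charge have their spins raised by $|m_i|$. Adding $\frac12m\cdot e$ to the spin shares this shift equally between the two signs. It changes nothing on invariants, since $m\cdot e=0$ there. The formula follows.
\end{proof}

\subsubsection{Example: free hypermultiplets}
For $\Lambda=0$ and $\fe=0$ the differential vanishes, and $\CV(0,0)$ is freely generated by $X_i,Y_i,\psi_i^\pm$ and their derivatives. Each $\psi_i^\pm$ is a current of degree $0$, whose null-homotopy is contraction of cochains. By Lemma \ref{lem:noether}, it pairs with its dual boson. The other singular products of generators vanish, having negative spin or negative $R+S$. So $\CV(0,0)$ is the algebra $FH^{\otimes n}$ of \cite{GRW}.

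\section{The Duality}\label{sec:duality}

In this section we compare the Neumann category of one theory first with the Dirichlet category of its mirror, and then with its own Dirichlet category.

\subsection{Bosonization}

Let $N\in\Neu(\Lambda^\perp,\fe^\perp)$. On $\CF\otimes N$ define
\begin{equation}\label{eq:bos}
\psi_i^+=\chi_iX_i,\qquad\psi_i^-=\chi_i^*Y_i,\qquad\phi_i=X_iY_i.
\end{equation}
The moment map equations for $\fe^\perp$ say exactly that $\phi$ takes values in $\fe$. So these fields give an action of $\fn\otimes\sK$. The diagonal action of $LT^!$ has level $0$ and commutes with them. By (L1), it also commutes with the action of $LT$ on $\CF$. Taking invariants and then coinvariants, we define
\[
\Phi(N)=\big((\CF\otimes N)^{L^+T^!}\big)_{L^-T^!}\in\Dir(\Lambda,\fe).
\]
Here $\CF$ has $R=S=0$, and we reverse the sign of $S$. The construction commutes with $\boxtimes$ and acts on admissible maps, so it is a lax transformation.

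\begin{proposition}\label{prop:bos}
The functor $\Phi$ is an equivalence of abelian categories over every $k_G$, and $\one\to\Phi(\one)$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $\CE$ be the category of modules $E$ with an action of $\fn\otimes\sK$ by fields, a compatible action of $LD$ at level $1$, and an additional action of $LT^!$ at level $0$. We require that the additional action commutes with $\fn\otimes\sK$, and has the same commutator with $LD$ as the subgroup $LT^!\subset LD$ does. The functor $\Phi$ factors through $\CE$. We show that both factors are equivalences.

Let $E\in\CE$. By (L2) and (L3), $E=\CF\otimes N$ with $N=E^{L^+D}$. The ratio of the two actions of $LT^!$ commutes with $LD$, so it is an action on $N$ at level $-1$.

We claim that $\psi_i^+=\chi_iX_i$ for a unique field $X_i$ on $N$. At a marked point $z$, the vector $\chi_i(z)\vac$ spans $\fd_g\vac$ for $g=(t-z)^{-\epsilon_i}$. Hence $\varepsilon(\chi_i(t)\vac)$ is a unit of $\sO$, and we are forced to put
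\[
X_i(t)v=\varepsilon\big(\chi_i(t)\vac\big)^{-1}(\varepsilon\otimes1)\,\psi_i^+(t)(\vac\otimes v).
\]
The maps sending $u$ to $\psi_i^+[u](\vac\otimes v)$ and to $(\chi_iX_i)[u](\vac\otimes v)$ are $L^+D$-equivariant, and agree after applying $\varepsilon$. They are equal because $\CF$ is cofree. Both fields have charge $\epsilon_i$, and $\vac\otimes N$ generates $E$ under $L^-D$. So the fields are equal. In the same way $\psi_i^-=\chi_i^*Y_i$. Invariance of $\psi^\pm$ under the additional action says that $X_i,Y_i$ have the correct charges.

Next we show that these fields commute. Let $\eta A$ and $\eta'A'$ be two of the fields $\psi^\pm_i$, with $\eta,\eta'$ the fermionic factors. Let $r\in\{-1,0,1\}$ be the inner product of their charges. By Wick's theorem,
\[
\eta(t)\eta'(s)\vac=(t-s)^r\xi(t,s),\qquad\eta'(s)\eta(t)\vac=-(t-s)^r\xi(t,s)
\]
in the two expansions, with $\xi$ regular. At any pair of marked points over a field, $\xi$ spans a line $\fd_g\vac$. Thus $\varepsilon(\xi)$ is a unit. Apply the relations of $\fn\otimes\sK$ to $\vac\otimes v$, after multiplying by $t-s$ if $r=-1$. We obtain
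\[
\varepsilon(\xi)(t-s)^{\max(r,0)}A(t)A'(s)v=\varepsilon(\xi)(t-s)^{\max(r,0)}A'(s)A(t)v.
\]
The common value has bounded poles in both variables, so we may divide by $\varepsilon(\xi)$. This settles $r\le0$. If $r=1$ then $A=A'$, and $[A[tu],A[u']]=[A[u],A[tu']]$. The form $[A[u],A[u']]$ on $k[t,1/f]$ then depends only on $uu'$. It is both symmetric and antisymmetric, so it vanishes.

Wick's theorem now gives $\phi_i=X_iY_i$. The linear relations among the $\phi_i$ become the equations \eqref{eq:mu} for $\fe^\perp$. We have shown that $N\mapsto\CF\otimes N$ is an equivalence onto $\CE$.

For the second factor, choose a complement $D=T\times T'$. The lattice of $T'$ pairs perfectly with $\Lambda^\perp$. From now on $LT^!$ acts by the additional action. By (L1), the groups $L^+T^!$ and $L^-T'$ are Cartier dual, so
\[
E=\Dist_1(L^-T')\otimes E_1,\qquad E_1=E^{L^+T^!}.
\]
The module $E_1$ carries actions of $\fn\otimes\sK$, $LT\times L^+T'$ and $L^-T^!$. Conversely, any module with these actions and the same commutation relations gives an object of $\CE$ by induction to $LD$.

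The groups $L^-T^!$ and $L^+T'$ are also Cartier dual. So $E_1$ is a translation-equivariant quasi-coherent sheaf on $L^+T'$. It equals $k[L^+T']\otimes M$, where $M=(E_1)_{L^-T^!}$ is the fiber at the identity. The actions of $\fn\otimes\sK$ and $LT$ are linear over $k[L^+T']$, and their conjugates by $L^+T'$ are prescribed. Giving them is therefore the same as giving them on $M$. Hence $E\mapsto M$ is an equivalence onto $\Dir(\Lambda,\fe)$.

Finally, these decompositions identify $\Hom(\one,M)$ with the vectors of $E$ fixed by $L^+D\times L^+T^!$ and killed by $\fn\otimes\sO$. These are the vectors $\vac\otimes v$ with $v$ fixed by $L^+T^!$ and with $X_i(t)v,Y_i(t)v$ regular. So $\Hom(\one,N)\to\Hom(\one,\Phi N)$ is bijective, and $\one\cong\Phi(\one)$ by Yoneda's lemma.
\end{proof}

In particular, the algebras $\RHom(\one,\one)$ of the Neumann categories also form a factorization system.

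\subsection{Koszul duality}

Let $\CG$ be the vacuum module of two sets of fermions $\chi,\chi^*$ and $\eta,\eta^*$, and of a neutral $\beta\gamma$ system $\phi,\pi$ with $\phi$ valued in $\fe$. The group $LT$ acts on $\CG$ at level $2$. We give $\chi$ and $\eta^*$ the $R$-charge, $S$-charge and spin of $\psi^\pm$. Conjugate fields have opposite $R$ and $S$, and spins adding to $1$. The fields
\[
\begin{aligned}
\psi_i^+&=\chi_i+\tfrac12\phi_i\eta_i,&\qquad\psi_i^-&=\eta_i^*+\tfrac12\phi_i\chi_i^*,\\
\theta_i^+&=\chi_i-\tfrac12\phi_i\eta_i,&\theta_i^-&=\eta_i^*-\tfrac12\phi_i\chi_i^*
\end{aligned}
\]
define commuting actions of $\fn\otimes\sK$ and $\fn'\otimes\sK$, where $\fn'$ has brackets $[\theta_i^+,\theta_i^-]=-\phi_i$. For $N\in\Neu(\Lambda,\fe)$ put
\[
\Theta(N)=N\otimes\CG,\qquad d=\sum_i\Res\big(X_i\theta_i^++Y_i\theta_i^-\big)dt.
\]
Then $d^2=-\sum_i\Res\phi_iX_iY_i\,dt=0$ by \eqref{eq:mu}. The group $LT$ acts at level $-1+2=1$, and $d$ commutes with it and with $\fn\otimes\sK$. Thus $\Theta(N)$ is a complex in $\Dir(\Lambda,\fe)$, graded by $R+S$. The functor $\Theta$ is exact and is a lax transformation.

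We recall Theorem 4 of \cite{Tate}. Let $y_p$ be a regular sequence in a Noetherian $\C$-algebra $P$, and let $\mu_r=\sum_pc_{rp}y_p$ be another regular sequence. Adjoin to $P/(\mu)$ odd variables $\tau_p$ and even variables $\rho_r$, with $d\tau_p=y_p$ and $d\rho_r=\sum_pc_{rp}\tau_p$. The resulting \emph{Tate complex} is a free resolution of $P/(y)$. We apply this to truncated jets and pass to the union.

\begin{proposition}\label{prop:koszul}
The map $\one\to\Theta(\one)$ is a quasi-isomorphism over every $k_G$. At one point, $\Theta$ induces an isomorphism on $\Ext^\bullet(\one,\one)$.
\end{proposition}

\begin{proof}
We first describe $\CG$ at one point. Let $U,U'$ be the enveloping algebras of the negative modes of $\fn,\fn'$, identified with their vacuum modules. Let $W\subset\CG$ be generated by the negative modes of $\chi^*,\eta,\pi$. The action maps give
\begin{equation}\label{eq:ghosts}
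U\otimes W\cong\CG\cong U'\otimes W.
\end{equation}
Indeed, each spin is finite-dimensional, and the maps are unitriangular for the grading by the number of $\phi$'s minus the number of $\pi$'s. The algebras $\fn\arcs$ and $\fn'\arcs$ preserve $W$. They act as the left and right invariant vector fields on the pro-unipotent supergroup with ring of functions $W$. By the Poincar\'e lemma and \eqref{eq:ghosts},
\begin{equation}\label{eq:poincare}
H^\bullet(\fn\arcs,\CG)=U',\quad\text{in cochain degree }0.
\end{equation}

Let $A^a$ be the ring of functions on the solutions of \eqref{eq:mu} with poles of order at most $a$. By the projection formula, $\one\to\Theta(\one)$ is obtained by induction from $L^+T$ to $LT$ from the map $U\to A^0\otimes\CG$. This is a map of flat complexes, so it suffices to treat the fibers, and then by factorization a single point. There $A^0\otimes\CG=U\otimes(A^0\otimes W)$. Up to signs, the differential on the second factor is
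\[
d\chi^*=X,\qquad d\eta=Y,\qquad d\pi_v=\tfrac12\sum_iv_i(X_i\eta_i+Y_i\chi_i^*).
\]
This is the Tate complex resolving $\C$ over $A^0$. The first assertion follows.

For the second, let $H^p(N)$ be the part of the cohomology of $C(\Theta N)$ with $R-S=p$. This is a $\delta$-functor of $N$. By \eqref{eq:poincare}, and induction on the top $\fn$-cochain degree of a cocycle, it is computed by the subcomplex
\[
C^\bullet(L^+T,N\otimes U').
\]
Here $\theta^\pm$ has degree $1$ and $\phi$ has degree $2$. Hence $H^p=0$ for $p<0$, and $H^0(N)=\Hom(\one,N)$.

We claim that $H^p(N)=0$ when $N$ is injective and $p>0$. As in Proposition \ref{prop:shapiro}, such an $N$ is a summand of $\C[L^+T]\otimes E$ as a module for the fields and $L^+T$, where $E$ is injective among modules with fields $X,Y$ satisfying \eqref{eq:mu}. So we must show that $E\otimes U'$ is exact in positive degrees.

Let $E_a\subset E$ consist of the vectors on which $X,Y$ have poles of order at most $a$. It is an injective graded $A^a$-module. Let $U'_a\subset U'$ be generated by the modes $\theta^\pm_l$ with $l\ge-a$ and $\phi_l$ with $l\ge-2a$. Then $E\otimes U'$ is the union of the subcomplexes
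\[
E_a\otimes U'_a=\Hom_{A^a}\big(A^a\otimes(U'_a)^*,E_a\big).
\]
The graded dual $(U'_a)^*$ is a free supercommutative algebra, on which the modes of $\theta^\pm$ act by derivations. Its odd generators are sent by $d$ to the polar coefficients $y$ of $X$ and $Y$. Its even generators are sent to linear combinations of the odd ones. Before imposing \eqref{eq:mu}, $d^2$ sends the even generators to the polar coefficients of $\mu$, up to sign. So $A^a\otimes(U'_a)^*$ is a Tate complex, with $P$ the polynomial ring on the coefficients of $X,Y$ modulo the non-polar coefficients of $\mu$.

The hypotheses of Tate's theorem follow from Section \ref{sec:cats}, since homogeneous regular sequences may be reordered. All the coefficients of $\mu$ form a regular sequence, so the polar ones are regular in $P$. The non-polar ones remain regular modulo $y$, so $y$ is regular in $P$. The complex therefore resolves $A^0$ over $A^a$, and the claim follows from the injectivity of $E_a$.

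We conclude that $H^\bullet(N)=\Ext^\bullet(\one,N)$. Composing with the map of Proposition \ref{prop:shapiro} gives a morphism of $\delta$-functors $\Ext^\bullet(\one,N)\to\Ext^\bullet(\one,\Theta N)$. It agrees with the map induced by $\Theta$ in degree zero, and hence in all degrees by universality. For $N=\one$ it is an isomorphism, because $\Theta(\one)$ is concentrated in $R+S\ge0$.
\end{proof}

\subsection{The isomorphism}

Combining the two functors gives the duality for all the $\CN=2$ theories under consideration.

\begin{theorem}\label{thm:duality}
For every primitive $\Lambda\subset\Z^n$ and every subspace $\fe\subset\C^n$, there is an isomorphism of raviolo vertex algebras
\[
\Psi:\CV(\Lambda^\perp,\fe^\perp)\xrightarrow{\ \sim\ }\CV(\Lambda,\fe).
\]
It preserves $R$-charge and spin, negates $S$-charge, and exchanges flavor charge and monopole number up to sign. It commutes with $\sC$ on neutral operators.
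\end{theorem}

\begin{proof}
By Section \ref{sec:lines}, the functors $\Phi$ and $\Theta$ out of $\Neu(\Lambda^\perp,\fe^\perp)$ induce morphisms of factorization systems. Propositions \ref{prop:rva}, \ref{prop:bos} and \ref{prop:koszul} show that they give isomorphisms of raviolo vertex algebras. Put $\Psi=\Phi\Theta^{-1}$. The assertions about $R$, $j$ and $S$ hold by construction.

The functor $\Theta$ commutes with the symmetries defining $e$ and $m$. For $\Phi$, let a constant loop $g\in D$ act on $\CF$. Combined with conjugation by $g$ on $N$, it fixes the fields \eqref{eq:bos} and the diagonal action, and twists the action of $LT$ by a character of $\pi_0$. Combined instead with the character twist on $N$ that restores the diagonal action, it is conjugation by $g$ on $\Phi(N)$. So $\Phi$ exchanges $e$ and $m$ up to sign.

Finally, $\Phi$ commutes with $\sC$ by \eqref{eq:bos}. For $\Theta$ we use the involution $\chi\leftrightarrow\eta^*$, $\chi^*\leftrightarrow\eta$ of $\CG$. Swapping the two Fock spaces acts on $\fd^2$ by $(-1)^{\sum m_i}$. This sign does not affect neutral operators.
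\end{proof}

\subsubsection{Example: SQED and the XYZ model}
Take $n=1$. The data $(\Z,0)$ describe $\CN=2$ SQED with one flavor. The mirror data $(0,\C)$ describe three chiral multiplets with superpotential $\phi XY$. On that side $\fn$ is two-step nilpotent, and PBW symmetrization identifies the complex in \eqref{eq:V} with the Koszul complex for the jets of the three partial derivatives of $\phi XY$. Theorem \ref{thm:duality} identifies its cohomology with the sum of all monopole sectors of SQED. More generally, $\Lambda=\Z(1,\dots,1)$ and $\fe=0$ give the duality of \cite{AHISS} between SQED with $n$ flavors and a cyclic quiver with $n$ singlets.

\section{Superconformal Mirror Pairs}\label{sec:N4}

From now on $\fe=\ft$, and we write $\CV(\Lambda)=\CV(\Lambda,\ft)$. We construct the superconformal generators, show that the duality exchanges the supercurrents, and determine the chiral rings.

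\subsection{The superconformal structure}

Recall from Section 2.1 of \cite{GRW} that an $N=2$ superconformal structure of central charge zero consists of fermions $\Gamma,\sigma$ and bosons $Q^\pm$ of $R$-charge $1$, spins $2,1,\frac32$ and $S$-charges $0,0,\pm1$. They must satisfy $\Gamma_{(0)}=\pd$, $\Gamma_{(1)}=j$, $\sigma_{(0)}=S$ and
\begin{equation}\label{eq:QQ}
Q^-_{(0)}Q^+=-\Gamma+\tfrac12\pd\sigma,\qquad Q^-_{(1)}Q^+=\sigma.
\end{equation}
Their other products must vanish, apart from those obtained from these by \eqref{eq:skew}. The BPS bound is the inequality $j\ge|S|/2$.

The Lie superalgebra $\fh=\ft\oplus\langle\psi_i^\pm\rangle\oplus\ft^*$ has a nondegenerate invariant form, which pairs $\ft$ with $\ft^*$ and has $(\psi_i^+,\psi_i^-)=1$. This form is odd under $\sC$. Let $\mathsf s$ be the derivation of $\fh$ given by $S$-charge, so that
\begin{equation}\label{eq:s}
(\mathsf sx,y)+(x,\mathsf sy)=-(x,y).
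\end{equation}
Let $\mathsf e_i$ be the derivation given by the $i$th charge.

Consider the finest partition of $\{1,\dots,n\}$ into \emph{blocks} $\alpha$ such that $\ft$ is the sum of its intersections with the subspaces $\C^\alpha$. A diagonal matrix preserves $\ft$ exactly when it is constant on blocks. So $\Lambda$ and $\Lambda^\perp$ have the same blocks. We have $\fh=\bigoplus\fh_\alpha$, and $S$ is a sum of gradings $S_\alpha$. The isomorphism $\Psi$ negates each $S_\alpha$.

For $u\in\sK$, the derivations $u\mathsf s$ and $u\mathsf e_i$ of $\fn\otimes\sK$ commute with $LT$. The vector field $-u\pd_t$ acts on $\fn\otimes\sK$ and on $LT$, and lifts to $\fd$ when we regard the fermions as half-densities. Twisting modules by these infinitesimal automorphisms gives currents of degree $1$. They act continuously on cochains. Lemma \ref{lem:noether} thus provides operators $\sigma,J_i,\Gamma_B$ with
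\begin{equation}\label{eq:zero}
\sigma_{(0)}=S,\qquad\Gamma_{B(0)}=\pd,\qquad\Gamma_{B(1)}=j-\tfrac12S
\end{equation}
on all of $\CV(\Lambda)$, and $J_{i(0)}=e_i$ in monopole number zero. Up to a common sign, they are the cocycles
\begin{equation}\label{eq:cocycles}
\sigma(x)=t^{-1}\mathsf sx\vac,\quad J_i(x)=t^{-1}\mathsf e_ix\vac,\quad\Gamma_B(x)=-t^{-1}\pd_tx\vac
\end{equation}
on $\fh\arcs$. We put $\Gamma=\Gamma_B-\frac12\pd\sigma$. The operators $\sigma$ and $\Gamma_B$ are $\sC$-even, and are sums of operators $\sigma_\alpha$ and $\Gamma_{B,\alpha}$ defined blockwise.

\begin{lemma}\label{lem:unique}
Fix a block $\alpha$. The neutral $\sC$-odd operators with $R=1$, $j=\frac32$ and $S_\beta=-\delta_{\alpha\beta}$ form a line. It is spanned by a vector $Q^-_\alpha\in B_0$ which comes from a current of degree $0$, and whose symbol is the Casimir element of $\fh_\alpha$.
\end{lemma}

\begin{proof}
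Such an operator has $R+S=0$, so it is an $\fh\arcs$-invariant vector of $B_0$. By its quantum numbers it is a combination of the vectors $\psi^+_{i,-1}\psi^-_{i,-1}\vac$ with $i\in\alpha$, $b_{-1}\phi_{-1}\vac$, and $\phi_{-2}\vac$. The last are $\sC$-even, so the operator is determined by its quadratic symbol. The invariant form turns this symbol into a self-adjoint endomorphism of the adjoint representation. Suppose that it acts on $\psi_i^\pm$ by $s_i$. The brackets $[b,\psi_i^+]=b_i\psi_i^+$ show that it acts on $\ft$ by the diagonal matrix $(s_i)$. So $(s_i)$ is constant on blocks, and the symbol is a multiple of the Casimir element of $\fh_\alpha$.

For existence, consider the field $\frac12\sum_{i\in\alpha}(Y_i\pd X_i-X_i\pd Y_i)$ on objects of $\Neu(\Lambda^\perp,\ft^\perp)$. Conjugation by $g\in LT^!$ changes it by $-\sum_{i\in\alpha}(\pd\log g_i)X_iY_i$, which vanishes by \eqref{eq:mu}. Its modes are therefore natural endomorphisms. By \eqref{eq:bos} and Wick's theorem, $\Phi$ carries it to
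\begin{equation}\label{eq:sugawara}
\sum_{i\in\alpha}\Big(\norm{\psi_i^+\psi_i^-}-\norm{\chi_i\chi_i^*}\,\phi_i-\tfrac12\pd\phi_i\Big).
\end{equation}
As $\phi$ takes values in $\ft$, the middle term involves only the currents of $LT$. So \eqref{eq:sugawara} is a current of degree $0$ on $\Dir(\Lambda,\ft)$, quadratic in the fields of $\fh$. Its vector is nonzero and $\sC$-odd.
\end{proof}

Choose bases $x_a,x^a$ of $\fh_\alpha$ with $\sum_a(x_a,y)x^a=y$ for $y\in\fh_\alpha$, and normalize the symbol of $Q^-_\alpha$ to be $\frac12\sum_ax^ax_a$. Call a cochain \emph{scalar} if it takes values in $\C\vac$.

\begin{lemma}\label{lem:bracket}
Let $\omega$ be a scalar $2$-cocycle on $(\fh\arcs,\ft)$. In $H^1(\fh\arcs,B_0)$, up to a sign independent of $l$ and $\omega$, and modulo scalar cocycles,
\[
(Q^-_{\alpha(l)}\omega)(x)=\sum_{p\ge l}\sum_a\omega(x_at^p,x)\,x^at^{l-1-p}\vac.
\]
\end{lemma}

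\begin{proof}
Let $\zeta$ be the $l$th mode of the current, $l\ge0$. It kills the vacuum, so it is a locally finite sum $\sum_rA_ry_r$ with $y_r\in\fh\arcs$ and $A_r\in\fh(\!(t)\!)\oplus\C$. Put $\tau=\sum_rA_r\otimes y_r$. Modulo terms with $A_r\in\fh\arcs\oplus\C$, the symbol gives
\[
\tau\equiv\sum_{p\ge l}\sum_ax^at^{l-1-p}\otimes x_at^p.
\]
For $x\in\fh\arcs$, multiplication sends $[x,\tau]$ to $[x,\zeta]=0$. By the PBW theorem, $[x,\tau]$ is the image of a unique $\beta(x)\in\bigwedge^2\fh\arcs$ under $y\wedge y'\mapsto y\otimes y'-y'\otimes y-1\otimes[y,y']$. Here and below we suppress Koszul signs. For cochains of degrees $1$ and $2$ with values in any Dirichlet module, define
\[
h\omega=\sum_rA_r\omega(y_r),\qquad(h\omega)(x)=\sum_rA_r\omega(y_r,x)-\omega(\beta(x)).
\]
Substitution into the Chevalley-Eilenberg differential gives $dh+hd=\zeta$ in degrees $0$ and $1$. The operator $h$ is natural in the module, and is continuous in the test function by homogeneity.

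Let $h'$ be a null-homotopy of $\zeta$ on an injective resolution $E^\bullet$ of $\one$. In the total complex of $C^\bullet(\fh\arcs,E^\bullet)$, the cocycle $\omega$ is cohomologous to an invariant vector $\omega'\in E^2$. The operator $h'-h$ anticommutes with the differential on total degree $1$. Hence $h'\omega'$ is cohomologous to $-h\omega$. By Lemma \ref{lem:noether}, $Q^-_{\alpha(l)}\omega=\pm h\omega$. For scalar $\omega$, this is the stated expression plus a scalar cochain.
\end{proof}

The map from relative to absolute $H^1$ is injective, so the lemma computes products in $\CV(\Lambda)$. The scalar corrections we shall meet have $S=0$ and positive spin. They are combinations of the cochains $\pd^{l+1}c$, and are $\sC$-odd.

\begin{theorem}\label{thm:sc}
The raviolo vertex algebra $\CV(\Lambda)$ is $N=2$ superconformal of central charge zero, and satisfies the BPS bound.
\end{theorem}

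\begin{proof}
The BPS bound is part of Proposition \ref{prop:index}. Define a scalar cochain
\[
Q^+(x,y)=\big(x'(0),\mathsf sy(0)\big)-\big(\mathsf sx(0),y'(0)\big).
\]
It is a cocycle on $\fh[t]/t^2=\fh\ltimes t\fh$, because the corresponding map $\fh\to(t\fh)^*\cong\fh$ is the derivation $\mathsf s$. It is relative because $\mathsf s\ft=0$. It is $\sC$-odd, has the required quantum numbers, and is a sum of blockwise cocycles $Q^+_\alpha$. Put $Q^-=\sum_\alpha Q^-_\alpha$.

Apply Lemma \ref{lem:bracket} and \eqref{eq:s}. Up to a common sign and scalar cocycles,
\begin{align*}
(Q^-_{(1)}Q^+)(x)&=\mathsf sx(0)\,t^{-1}\vac,\\
(Q^-_{(0)}Q^+)(x)&=(1+\mathsf s)x'(0)\,t^{-1}\vac+\mathsf sx(0)\,t^{-2}\vac.
\end{align*}
By \eqref{eq:cocycles} these are $\sigma$ and $-\Gamma_B+\pd\sigma$, since $(\pd\sigma)(x)=t^{-2}\mathsf sx\vac$. All these classes are $\sC$-even, so the scalar corrections vanish. After adjusting the sign of $Q^+$ we obtain \eqref{eq:QQ}. The same computation gives
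\begin{equation}\label{eq:block}
Q^-_{\alpha(1)}Q^+_\alpha=\sigma_\alpha,\qquad Q^-_{\alpha(l)}Q^+_\alpha=0\quad(l\ge2).
\end{equation}

The conditions on $\Gamma_{(0)},\Gamma_{(1)},\sigma_{(0)}$ follow from \eqref{eq:zero}. It remains to check the vanishing statements. Products of negative spin vanish. The products $\sigma_{(1)}\sigma$, $\Gamma_{(2)}\sigma$, $\Gamma_{(3)}\Gamma$ and $Q^-_{(2)}Q^+$ have spin $0$ and $R=1$, so they vanish too. Then \eqref{eq:skew} gives $\Gamma_{(2)}\Gamma=0$. The products $\sigma_{(1)}Q^\pm$ and $\Gamma_{(2)}Q^\pm$ are neutral and $\sC$-odd, of spin $\frac12$. But the neutral cochains of that spin are spanned by $\phi$, $\lambda$ and the $X_iY_i$, which are $\sC$-even. The products $Q^-_{(l)}Q^-$ have $\Ext$ degree $R+S=-1$, so they vanish. Finally, the products $Q^+_{(l)}Q^+$ have $R-S=-1$. By Theorem \ref{thm:duality} this is their $\Ext$ degree in the mirror theory, so they vanish as well.
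\end{proof}

\subsection{Mirror symmetry}

We can now prove that Gale dual theories are a three-dimensional mirror pair in the sense of \cite{GRW}.

\begin{theorem}\label{thm:mirror}
For every primitive $\Lambda\subset\Z^n$ there is an isomorphism of raviolo vertex algebras $\CV(\Lambda^\perp)\cong\CV(\Lambda)$ under which
\[
\Gamma\mapsto\Gamma,\qquad\sigma\mapsto-\sigma,\qquad Q^\pm\mapsto Q^\mp.
\]
It preserves $R$-charge and spin, and exchanges flavor charge and monopole number up to sign.
\end{theorem}

\begin{proof}
Mark the operators of $\CV(\Lambda^\perp)$ with a tilde, and let $\Psi$ be as in Theorem \ref{thm:duality}. The operator $\sigma_\alpha$ is nonzero, since its zero mode $S_\alpha$ acts nontrivially on $Q^-_\alpha$. So $Q^+_\alpha\neq0$ by \eqref{eq:block}, and likewise $\widetilde Q^+_\alpha\ne0$. Apply Lemma \ref{lem:unique} to $\Psi(\widetilde Q^+_\alpha)$ and to $\Psi^{-1}(Q^+_\alpha)$. We find nonzero scalars $r_\alpha^\pm$ with
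\[
\Psi(\widetilde Q^\pm_\alpha)=r_\alpha^\pm Q^\mp_\alpha.
\]
By \eqref{eq:block} and \eqref{eq:skew}, $\Psi(\widetilde\sigma_\alpha)=-r^+_\alpha r^-_\alpha\sigma_\alpha$. Since $\Psi$ negates $S_\alpha$, comparing zero modes gives $r^+_\alpha r^-_\alpha=1$.

Choose square roots of the $r^+_\alpha$, and compose $\Psi$ with the automorphism $\prod_\alpha(r_\alpha^+)^{S_\alpha}$ of $\CV(\Lambda)$. The result sends $\widetilde Q^\pm$ to $Q^\mp$. By \eqref{eq:QQ} and \eqref{eq:skew}, it then sends $\widetilde\sigma$ to $-\sigma$ and $\widetilde\Gamma$ to $\Gamma$.
\end{proof}

\subsection{Higgs and Coulomb branches}

We recall three results of \cite{GRW}, all valid under the BPS bound. An operator is a Higgs branch primary exactly when it has $j=S/2$ and is killed by $Q^+_{(0)}$ and $Q^-_{(1)}$ (Corollary 2.2.3). These operators form a 2-shifted Poisson algebra $A_H[\CV]$, graded by $R+S$ (Theorem 3.1.2). For bosons its bracket is
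\[
\{a,a'\}=\tfrac12\big((Q^-_{(0)}a)_{(0)}a'-(Q^-_{(0)}a')_{(0)}a\big).
\]
If every operator with $j=S/2$ is such a primary, then $A_H[\CV]$ maps isomorphically to the cohomology of the $B$-twist, whose differential is $Q^+_{(0)}$ (Proposition 3.3.5). Exchanging $Q^\pm$ and negating $S$ gives the Coulomb branch chiral ring $A_C[\CV]$ and the $A$-twist.

Write $\CM(\Lambda)=\mu^{-1}(0)/\!/T$ for the Hamiltonian reduction of $T^*\C^n$ by $T$. It is graded by the degree in $X$ and $Y$.

\begin{theorem}\label{thm:branches}
There are isomorphisms of graded Poisson algebras
\begin{align*}
\C[\CM(\Lambda)]&\cong A_H[\CV(\Lambda)]\cong H^\bullet\big(\CV(\Lambda),Q^+_{(0)}\big),\\
\C[\CM(\Lambda^\perp)]&\cong A_C[\CV(\Lambda)]\cong H^\bullet\big(\CV(\Lambda),Q^-_{(0)}\big).
\end{align*}
In particular, the Coulomb branch of $\CV(\Lambda)$ is the Braverman-Finkelberg-Nakajima Coulomb branch of $(T,\C^n)$.
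\end{theorem}

\begin{proof}
The Coulomb branch of $(T,\C^n)$ is $\CM(\Lambda^\perp)$ by Section 4(vii) of \cite{BFN}. By Theorem \ref{thm:mirror} it therefore suffices to prove the first line.

By Proposition \ref{prop:index}, operators with $j=S/2$ have monopole number zero. The cochains with $j=S/2$ in that sector are the invariant polynomials in the undifferentiated $X,Y,\lambda$, with $d\lambda=\pm\mu$. As $\mu$ is a regular sequence, their cohomology is $A=\C[\mu^{-1}(0)]^T$. This identification respects products: the cochains are scalar, and induction gives a ring map $H^\bullet(\fh\arcs,\ft;\C)\to\CV(\Lambda)$.

All these operators have $R=S$. The modes $Q^+_{(0)}$ and $Q^-_{(1)}$ preserve $j-S/2$ and change $R-S$, so they kill $A$. Hence every operator with $j=S/2$ is a Higgs branch primary. This gives both isomorphisms, except for the comparison of the bracket with the reduced Poisson structure.

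Up to sign, $M_i=X_iY_i$ is the scalar cocycle $(\mathsf e_ix(0),y(0))$. Lemma \ref{lem:bracket} gives $Q^-_{(0)}M_i=\pm J_i$, modulo components of $\pd c$. For $b\in\ft$, the differential of $b_{-1}\vac$ is, up to signs, the sum of $\sum_ib_iJ_i$ and $b\cdot\pd c$. The standard form is nondegenerate on $\ft$. So each component of $\pd c$ is cohomologous to some $\sum_ib_iJ_i$ with $b\in\ft$, and its zero mode kills $A$.

For $a\in A$, all products $M_{i(l)}a$ vanish by the BPS bound. Applying $Q^-_{(0)}$ and using \eqref{eq:skew}, we see that the two terms of $\{M_i,a\}$ contribute equally. Therefore
\[
\{M_i,a\}=\pm e_i\,a
\]
when $a$ has flavor charge $e$, with a fixed sign. After rescaling the coordinates by a root of unity, this agrees with the reduced bracket.

This property determines the bracket. We have $A=\bigoplus_{e\in\Lambda^\perp}\C[\ft^\perp]\,x^e$, where the $M_i$ are the coordinate functions on $\ft^\perp$, and $x^e$ is the monomial of least degree with charge $e$. The ring $A$ is a domain, because $M_i\neq0$ on $\ft^\perp$ whenever some $e\in\Lambda^\perp$ has $e_i\ne0$. If $e$ and $e'$ lie in a common closed orthant, then $x^ex^{e'}=x^{e+e'}$. Both brackets preserve charge and lower degree by $2$, so both vanish on the pair $x^e,x^{e'}$. Choose an orthant containing a rational basis of $\Lambda^\perp$. The corresponding monomials and the $M_i$ contain a transcendence basis of $A$ on which the two brackets agree. Since both are biderivations, they are equal.
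\end{proof}

\subsubsection{Example: $\CN=4$ SQED}
For $n=1$ and $\Lambda=\Z$ we have $\fh=\mathfrak{gl}(1|1)$. Theorem \ref{thm:mirror} says that
\[
\bigoplus_{m\in\Z}H^\bullet\big(\mathfrak{gl}(1|1)\arcs,\ft;B_m\big)
\]
is the free hypermultiplet $FH$, with its supercurrents exchanged. It is freely generated by the two bare monopoles $v_{\pm1}$, their superpartners $Q^+_{(0)}v_{\pm1}$, and the derivatives of these four operators.

For $n\ge2$ and $\Lambda=\Z(1,\dots,1)$, the lattice $\Lambda^\perp$ is the root lattice of type $A_{n-1}$. This is the original abelian mirror pair of Intriligator and Seiberg \cite{IS}. Both sides are interacting and have infinitely many monopole sectors. Their common raviolo vertex algebra has the closure of the minimal nilpotent orbit of $\mathfrak{sl}(n)$ as one branch, and $\C^2/\Z_n$ as the other.

\end{document}
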